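\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{dfn}[thm]{Definition}
  \newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}

\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\supp}{\operatorname{supp}}
\def\bb{{\bf b}}
\def\xx{{\bf x}}
\def\NN{{\mathbb N}}
\def\<{{\langle}}
\def\>{{\rangle}}

\begin{document}
\title{Generic monomial ideals, one generator at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller, Sturmfels and Yanagawa showed that a monomial ideal is generic
exactly when its Scarf complex gives its minimal free resolution and no
Scarf edge joins two generators with the same positive degree in a
variable.  We prove this from the definitions, by induction on the number
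of generators.  The induction also shows that Buchberger complexes are
non-evasive, and it yields the co-Scarf resolution of a cogeneric ideal.
The only tool is the long exact sequence in homology.
\end{abstract}

\maketitle

\section{Genericity and the Scarf Complex} \label{generic}

Fix a field $k$ and a proper monomial ideal $M$ of
$S = k[x_1,\ldots,x_n]$, and write $G$ for its set of minimal monomial
generators.  The least common multiple of a finite set $\sigma$ of
monomials is denoted by $m_\sigma$, with $m_\emptyset = 1$.  If a monomial
$u$ divides a monomial $m$, its {\it contact set} in $m$ is
$$
  T_m(u) \,\,:=\,\, \{\, s \mid \deg_{x_s} u = \deg_{x_s} m > 0 \,\}.
$$
This is a subset of $\supp(m) = \{s \mid \deg_{x_s} m > 0\}$, and it is
all of $\supp(m)$ only for $u = m$.  The contact set of a least common
multiple is the union of the contact sets.  A divisor $u$ of $m$
{\it strictly divides} $m$ if $T_m(u) = \emptyset$, that is, if
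$\supp(m/u) = \supp(m)$.  It then strictly divides every multiple of $m$.

\begin{dfn}[{\cite[Definition~1.1]{MSY}}]
Two distinct monomials are {\it tied} if they have the same positive
degree in some variable.  The ideal $M$ is {\it generic} if, for all tied
$u,v \in G$, some member of $G$ strictly divides $\lcm(u,v)$.  (That member
is necessarily different from $u$ and $v$.)
\end{dfn}

\begin{exmp} \label{tree}
The tree ideal $\<x^3, y^3, z^3, x^2y^2, x^2z^2, y^2z^2, xyz\>$ of
\cite[Example~1.2]{MSY} has three tied pairs.  Each has least common
multiple $x^2y^2z^2$, which $xyz$ strictly divides, so the ideal is generic.
\end{exmp}

Following Bayer, Peeva and Sturmfels \cite{BPS}, the {\it Scarf complex}
$\Delta_M$ is the simplicial complex of those $\sigma \subseteq G$ for
which no other subset of $G$ has least common multiple $m_\sigma$.  The
{\it algebraic Scarf complex} $F_{\Delta_M}$ has one free generator
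$e_\sigma$ for each $\sigma \in \Delta_M$, in homological degree
$\#\sigma$ and in the multidegree of $m_\sigma$.  Its differential is
$$
  d(e_\sigma) \,\,=\,\, \sum_{u \in \sigma} \pm\,
  \frac{m_\sigma}{m_{\sigma \setminus \{u\}}} \, e_{\sigma \setminus \{u\}},
$$
with the usual simplicial signs.  No coefficient here is a unit, so
$F_{\Delta_M}$ is minimal whenever it is a resolution.

For a simplicial complex $K$, let $C(K)$ be its augmented chain complex
over $k$, with the face $\sigma$ in degree $\#\sigma$.  Call $K$
{\it acyclic} if $C(K)$ is exact.  A point is acyclic, and so is the
{\it void} complex, which has no faces.  The complex $\{\emptyset\}$ is not.

Our plan is to place the Scarf complex in a family which also contains the
deletion and the link of a suitable vertex.  For any finite set $V$ of
monomials and any monomial $c$, define the simplicial complex
$$
  K(V,c) \,\,:=\,\, \{\, \sigma \subseteq V \mid
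  \text{no member of $V$ strictly divides $\lcm(c, m_\sigma)$} \,\}.
$$

\begin{lem} \label{acyclic}
If $V$ is nonempty, then $K(V,c)$ is acyclic.
\end{lem}

\begin{proof}
We use induction on $\#V$.  If all members of $V$ strictly divide $c$,
then $K(V,c)$ is void.  Otherwise there are $v \in V$ and $s \in \supp(v)$
with $\deg_{x_s} v \geq \deg_{x_s} c$.  Keeping $s$ fixed, take $v \in V$
of largest degree in $x_s$.  Then $v$ does not strictly divide
$\lcm(c,m_\sigma)$ for any $\sigma \subseteq V$, so only the members of
$W = V \setminus \{v\}$ need to be tested in the definition of $K(V,c)$.
Hence, for $\sigma \subseteq W$,
\begin{equation} \label{split}
\begin{aligned}
  \sigma \in K(V,c) \ &\iff \ \sigma \in K(W,c), \\
  \sigma \cup \{v\} \in K(V,c) \ &\iff \ \sigma \in K(W,\lcm(c,v)).
\end{aligned}
\end{equation}
If $W$ is empty, then $K(V,c)$ is a point.  If not, \eqref{split} shows
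that $C(K(W,c))$ is a subcomplex of $C(K(V,c))$ whose quotient is
$C(K(W,\lcm(c,v)))$, shifted by one.  Both are exact by induction, and
therefore so is $C(K(V,c))$.
\end{proof}

\begin{lem} \label{equal}
If $M$ is generic, then $\Delta_M = K(G,1)$.
\end{lem}

\begin{proof}
If $u \in G$ strictly divides $m_\sigma$, then $\sigma \cup \{u\}$ and
$\sigma \setminus \{u\}$ both have least common multiple $m_\sigma$, so
$\sigma \notin \Delta_M$.  Conversely, let two distinct subsets of $G$
have the same least common multiple $m$, and pick $u$ lying in just one of
them.  Either $u$ strictly divides $m$, or $T_m(u)$ meets $T_m(v)$ for some
$v$ in the other subset.  In the second case $u$ and $v$ are tied, so a
member of $G$ strictly divides $\lcm(u,v)$, and hence $m$.
\end{proof}

We can now prove the characterization of genericity due to Miller,
Sturmfels and Yanagawa.

\begin{thm}[{\cite[Theorem~1.5]{MSY}}] \label{main}
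The ideal $M$ is generic if and only if it has both of these properties:

(a) $F_{\Delta_M}$ is the minimal free resolution of $S/M$.

(b) No edge of $\Delta_M$ joins two tied generators.
\end{thm}

\begin{proof}
Let $M$ be generic.  Then no tied pair lies in $K(G,1) = \Delta_M$, which
is (b).  For (a), fix a monomial $m$ and let $V$ be the set of generators
dividing $m$.  In the multidegree of $m$, the complex $F_{\Delta_M}$ has
the $k$-basis $(m/m_\sigma)\,e_\sigma$, where $\sigma$ runs over the faces
of $K(G,1)$ contained in $V$, and $d$ is the simplicial boundary map.
These faces form $K(V,1)$, since a generator dividing $m_\sigma$ lies in
$V$.  So this part of $F_{\Delta_M}$ is exact for $m \in M$, by
Lemma~\ref{acyclic}, and it is $k \cdot m\,e_\emptyset$ for $m \notin M$.
Thus $F_{\Delta_M}$ resolves $S/M$.

Now let (a) and (b) hold, and suppose that $M$ is not generic.  Among the
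tied pairs $u,v \in G$ whose least common multiple $m$ has no strict
divisor in $G$, take one with $m$ of least total degree.  The cycle
$(m/u)\,e_{\{u\}} - (m/v)\,e_{\{v\}}$ is a boundary by (a), so $\Delta_M$
has an edge $\{v,w\}$ with $w$ dividing $m$.  By (b), $w \neq u$ and
$T_m(w)$ misses $T_m(v)$.  Now $w$ does not strictly divide $m$, while
$T_m(u) \cup T_m(v) = \supp(m)$, and $u \neq m$ because $v$ does not
divide $u$.  Therefore
$$
  \emptyset \,\,\neq\,\, T_m(w) \,\,\subseteq\,\, T_m(u)
  \,\,\neq\,\, \supp(m).
$$
So $u$ and $w$ are tied, and $\lcm(u,w)$ is a divisor of $m$ other than
$m$.  Like $m$, it has no strict divisor in $G$.  This contradicts the
choice of $u,v$.
\end{proof}

\noindent {\bf Example \ref{tree}} {\sl (continued) }
Here $\Delta_M$ is a barycentrically subdivided triangle with center
$xyz$.  The induction may start with the corner $v = x^3$, whose link
$K(G \setminus \{x^3\}, x^3)$ is the path through $x^2y^2$, $xyz$,
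$x^2z^2$.  Once the three corners are deleted, $x^2y^2$ and $x^2z^2$ both
have the largest degree in $x$.  Either can go next, and its link is the
point $xyz$.

\begin{rem}
Lemma~\ref{equal} is essentially \cite[Lemma~1.4]{MSY}.  The idea of
proving the converse by looking at a Scarf neighbor of a minimal tied pair
also comes from \cite{MSY}; contact sets only shorten the bookkeeping.
The new step is the proof of exactness by the recursion \eqref{split}.
\end{rem}

\section{Buchberger Complexes and Earlier Proofs of Exactness}

For exactness, \cite{MSY} refers to the argument of
\cite[Theorem~3.2]{BPS}.  That argument splits the Taylor resolution into a
minimal resolution and trivial summands, and then rules out the non-Scarf
multidegrees by computing Betti numbers a second way, through Hochster's
formula.  The textbook proof \cite[Theorem~6.13]{MS} identifies $\Delta_M$
with the hull complex of Bayer and Sturmfels \cite{BS}, and so rests on
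convex geometry.  Batzies and Welker \cite[Proposition~4.1]{BW} obtain the
minimal resolution from an acyclic matching on the Taylor complex, by
means of their Morse theory for cellular resolutions.  Olteanu and Welker
\cite{OW} study $K(G,1)$ for arbitrary $M$ under the name {\it Buchberger
complex}.  They prove it contractible, which gives Lemma~\ref{acyclic} for
$(V,c) = (G,1)$, using a closure operator on intervals of the lcm-lattice,
Quillen's fiber lemma and the crosscut theorem.

Each of these proofs compares $\Delta_M$ with a second object already
known to be acyclic, and needs a theorem to make the comparison.  In
Section~\ref{generic} there is no second object.  Not even the existence of
minimal free resolutions is used, and the proof of Lemma~\ref{acyclic}
works verbatim over ${\mathbb Z}$.

Removing one generator at a time is a familiar device: it underlies the
mapping cone proof of Taylor's theorem and the Mayer-Vietoris trees of
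S\'aenz-de-Cabez\'on \cite{Sae}.  Closest to \eqref{split} is the structural
decomposition of Alesandroni \cite{Ale}.  It splits off generators whose
degree in some variable exceeds that of all the others, and it expresses
Betti numbers through those of colon ideals, by cancellation in the Taylor
resolution.  The recursion \eqref{split} allows ties for the largest
degree, and it acts on the simplicial complex itself.

This last feature gives more than acyclicity.  A simplicial complex is
{\it non-evasive} if it is a point, or if it has a vertex whose deletion
and link are both non-evasive.  Kahn, Saks and Sturtevant \cite{KSS}
showed that non-evasive complexes are collapsible.

\begin{cor} \label{nonevasive}
If $V$ is nonempty, then $K(V,c)$ is void or non-evasive.  In particular,
for $M \neq 0$ the Buchberger complex of $M$ is non-evasive, and so is
$\Delta_M$ if $M$ is generic.
\end{cor}

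\begin{proof}
Follow the proof of Lemma~\ref{acyclic}, with $K(V,c)$ not void and
$W \neq \emptyset$.  The deletion $K(W,c)$ contains the empty face, so it
is non-evasive by induction.  If $K(W,\lcm(c,v))$ is void, then $K(V,c)$
equals the deletion.  Otherwise $v$ is a vertex, and its link
$K(W,\lcm(c,v))$ is non-evasive by induction.  Finally, $K(G,1)$ contains
the empty face because $1 \notin G$.
\end{proof}

\begin{rem}
When all exponents are positive and there are no ties, the complexes
$K(V,1)$ go back to Scarf \cite{Sca}, and they are known in order theory as
{\it supremum sections}.  Bauer and Isenmann \cite{BI} proved these
collapsible, by building a Morse matching one variable at a time.
Corollary~\ref{nonevasive} contains their theorem.
\end{rem}

\section{Resolutions of Cogeneric Ideals}

The counterpart of Theorem~\ref{main}(a) for irreducible components is
derived in \cite{MSY} from the hull complex and Miller's duality for
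cellular resolutions \cite[Theorem~5.8]{Mil}.  As a supplement, we show that
it too follows from Lemma~\ref{acyclic}.

Let $M = M_1 \cap \cdots \cap M_r \neq 0$ be an irredundant intersection
of ideals generated by powers of variables, and let $D$ exceed all their
exponents.  Let $m_i$ be the product of the powers $x_s^{D-a}$, where
$x_s^a$ runs over the minimal generators of $M_i$, and put
$$
  N \,\,:=\,\, \< m_1, \ldots, m_r, x_1^D, \ldots, x_n^D \>.
$$
The ideal $M$ is {\it cogeneric} if its Alexander dual
$\<m_1,\ldots,m_r\>$ is generic.  Then $N$ is generic as well, since no
$x_s^D$ is tied with another generator.  The {\it algebraic co-Scarf
complex} $E$ has one free generator for each face $\sigma \in \Delta_N$
such that $m_\sigma$ has full support.  It lies in homological degree
$n - \#\sigma$ and in the multidegree of $(x_1 \cdots x_n)^D/m_\sigma$, and
the differential is the transpose of $d$.  Here $\#\sigma \leq n$, because
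the members of $\sigma$ have nonempty and disjoint contact sets in
$m_\sigma$, by Lemma~\ref{equal} and Theorem~\ref{main}(b).

\begin{thm}[{\cite[Theorem~4.6]{MSY}}]
For cogeneric $M$, the complex $E$ is the minimal free resolution of $M$.
\end{thm}

\begin{proof}
Minimality is clear as before.  Fix $\bb \in \NN^n$ and set
$c_s = \max(D - b_s, 1)$.  For a finite set $V$ of monomials and
$0 \leq t \leq n$, let $C_t(V)$ be the quotient of $C(K(V,1))$ whose basis
consists of the faces with $\deg_{x_s} m_\sigma \geq c_s$ for all
$s \leq t$.  For $t \geq 1$, the faces of $K(V,1)$ with
$\deg_{x_t} m_\sigma < c_t$ form $K(V',1)$, where
$V' = \{v \in V \mid \deg_{x_t} v < c_t\}$.  This gives an exact sequence
\begin{equation} \label{ses}
  0 \,\to\, C_{t-1}(V') \,\to\, C_{t-1}(V) \,\to\, C_t(V) \,\to\, 0.
\end{equation}
By Lemma~\ref{acyclic} and induction on $t$, the complex $C_t(V)$ is exact
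whenever some member of $V$ involves none of $x_1,\ldots,x_t$.

Let $V_t$ be the set of minimal generators $v$ of $N$ with
$\deg_{x_s} v < c_s$ for all $s > t$.  By Lemma~\ref{equal}, the
multidegree $\bb$ part of $E$ is the $k$-dual of $C_n(V_n)$.  For
$t \geq 1$ the set $V_t$ contains a power of $x_t$, so $C_{t-1}(V_t)$ is
exact.  Applying \eqref{ses} with $V = V_t$ and $V' = V_{t-1}$, for
$t = n, \ldots, 1$, we get connecting isomorphisms
\begin{equation} \label{iso}
  H_i(C_n(V_n)) \,\cong\, H_{i-1}(C_{n-1}(V_{n-1})) \,\cong\, \cdots
  \,\cong\, H_{i-n}(C(K(V_0,1))).
\end{equation}
Now $\xx^\bb \in M_i$ if and only if $\deg_{x_s} m_i \geq c_s$ for some
$s$, and no $x_s^D$ lies in $V_0$.  Hence $V_0$ is empty exactly when
$\xx^\bb \in M$.  By Lemma~\ref{acyclic}, the last group in \eqref{iso} is
$k$ if $i = n$ and $\xx^\bb \in M$, and it is zero otherwise.  So $E$ has
homology only in degree $0$, and \eqref{iso} identifies $H_0(E)$ with $M$
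as a multigraded vector space.

It remains to see that this identification is $S$-linear.  Increasing
$\bb$ can only decrease the $c_s$ and shrink the $V_t$.  So the identity
of $C(\Delta_N)$ induces maps from the sequences \eqref{ses} used for the
larger $\bb$ to those used for the smaller one.  On $C_n(V_n)$ the map is
dual to multiplication by the corresponding monomial in $E$.  When
$\xx^\bb \in M$, the map on $C(K(V_0,1)) = k$ is the identity.  Since
connecting homomorphisms are natural, $H_0(E) \cong M$ as $S$-modules.
\end{proof}

\begin{thebibliography}{MSY}

\bibitem[Ale]{Ale} G.~Alesandroni, {\it Structural decomposition of
monomial resolutions}, arXiv:1706.06572.

\bibitem[BW]{BW} E.~Batzies and V.~Welker, {\it Discrete Morse theory for
cellular resolutions}, J. Reine Angew. Math. {\bf 543} (2002), 147--168.

\bibitem[BI]{BI} B.~Bauer and L.~Isenmann, {\it Discrete Morse theory for
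the collapsibility of supremum sections}, arXiv:1803.09577.

\bibitem[BPS]{BPS} D.~Bayer, I.~Peeva and B.~Sturmfels, {\it Monomial
resolutions}, Math. Res. Lett. {\bf 5} (1998), 31--46;
arXiv:alg-geom/9610012.

\bibitem[BS]{BS} D.~Bayer and B.~Sturmfels, {\it Cellular resolutions of
monomial modules}, J. Reine Angew. Math. {\bf 502} (1998), 123--140.

\bibitem[KSS]{KSS} J.~Kahn, M.~Saks and D.~Sturtevant, {\it A topological
approach to evasiveness}, Combinatorica {\bf 4} (1984), 297--306.

\bibitem[Mil]{Mil} E.~Miller, {\it Alexander duality for monomial ideals
and their resolutions}, arXiv:math/9812095.

\bibitem[MS]{MS} E.~Miller and B.~Sturmfels, {\it Combinatorial
Commutative Algebra}, Graduate Texts in Mathematics {\bf 227}, Springer,
2005.

\bibitem[MSY]{MSY} E.~Miller, B.~Sturmfels and K.~Yanagawa, {\it Generic
and cogeneric monomial ideals}, J. Symbolic Comput. {\bf 29} (2000),
691--708.  Numbering follows the December 1998 preprint,
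arXiv:math/9812126.

\bibitem[OW]{OW} A.~Olteanu and V.~Welker, {\it The Buchberger
resolution}, J. Commut. Algebra {\bf 8} (2016), no.~4; arXiv:1409.2041.

\bibitem[Sae]{Sae} E.~S\'aenz-de-Cabez\'on, {\it Combinatorial Koszul
homology: computations and applications}, arXiv:0803.0421.

\bibitem[Sca]{Sca} H.~Scarf, {\it The Computation of Economic
Equilibria}, Yale University Press, 1973.

\end{thebibliography}

\end{document}
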